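\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\def\beq{\begin{equation}} \def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}} \def\eea{\end{eqnarray}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\scri{{\cal I}^{+}}

\begin{document}

\title{Global Intrinsic Coordinates and Observables in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Intrinsic coordinates built from curvature scalars yield time-dependent
invariants wherever they exist, but they have been expected to exist only in
patches. It is shown here that they can be global in full vacuum general
relativity with a positive cosmological constant. Four explicit local scalars
form a single chart on the entire maximal development, for a nonempty open set
of Cauchy data on the three-sphere. One of them is a Cauchy time function. The
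metric in this chart, lapse and shift included, is a complete set of
invariants. The four Weyl scalars by themselves chart the whole future of a
Cauchy surface in these spacetimes, although no function of them keeps time
through the full history. On any closed orientable three-manifold one fixed
function of the Weyl scalars is a clock at late times, for an open and dense
set of asymptotically de Sitter data. A Weyl chart on the whole future is
possible only for the three-sphere.
\end{abstract}

\maketitle

\section{Background and Introduction}

More than sixty years ago Komar and Bergmann suggested that the gravitational
field could supply its own coordinates, namely the four algebraic invariants of
the Weyl tensor \cite{komar,bk}. Salisbury \cite{sal} treated this proposal as a
gauge fixing in a phase space which retains the lapse and shift. He argued that
it leads to invariants which depend on time, and he constructed them for the
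relativistic free particle. For gravity he identified a missing ingredient, a
function of the Weyl scalars which increases monotonically in time. He expected
that such functions would have to be assembled from patches, or replaced by
material clocks.

The formalism has since been developed extensively
\cite{ps,lp,dittrich,pss,watson}, on the assumption that the chosen scalars are
good coordinates. Kucha\v r had earlier stressed how hard it is to find a
spacetime scalar which can serve as a time \cite{kuchar}. Familiar alternatives
add reference matter \cite{bkdust} or fix the coordinates nonlocally through
differential equations \cite{am}. The closest global result is Khavkine's
\cite{khavkine}. He integrates functions of curvature scalars and obtains
observables which separate the gauge orbits in a large class of metrics, but his
construction provides neither a chart nor a clock. Some restriction on the
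solutions is unavoidable, since no complete Borel observable exists on the set
of all vacuum spacetimes \cite{psc}. To our knowledge no open set of spatially
closed vacuum solutions has been shown to admit global coordinates made of local
curvature scalars. We will construct one.

We work with the equations $R_{\mu\nu}=3g_{\mu\nu}$, to which any positive
cosmological constant is reduced by a choice of units. Spacetimes are oriented
and time oriented, and isometries preserve both orientations. Fields are smooth,
and fields on compact manifolds carry the $C^{\infty}$ topology. Let $W=E+iB$ be
the trace-free symmetric $3\times 3$ matrix formed from the electric and
magnetic parts of the Weyl tensor. The four Weyl scalars are the real and
imaginary parts of
\beq
I=\tfrac12 \tr W^{2},\qquad J=2\det W .
\eeq
From them we form
\beq
\rho=\left(|I|^{6}+|J|^{4}\right)^{1/12},\qquad
\Psi=\frac{1}{\rho^{12}}\left(\frac{|I|^{4}\bar I\,(\Box+18)I}{70}
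+\frac{|J|^{2}\bar J\,(\Box+54)J}{160}\right). \label{psi}
\eeq
The intrinsic time $t$ and an associated angle $|\chi|<\pi/2$ are defined by
\beq
\sinh t=\tan\chi=\im\,(1/\Psi). \label{time}
\eeq
The intrinsic position is the point $X=(u,v)$ of the unit sphere
$S^{3}\subset{\mathbb C}^{2}$ for which
\beq
I=r^{2}e^{-7i\chi}\,u,\qquad J=r^{3}e^{-10i\chi}\,j(v),\qquad
j(v):=\tfrac12\left(\bar v+\sqrt5\,v\right), \label{pos}
\eeq
with some $r>0$. We will see that this point is unique whenever $\rho\neq0$ and
$\Psi\neq0$.

Our main result is that {\it there is a nonempty, open, gauge invariant set
${\cal U}$ of vacuum Cauchy data on $S^{3}$, having the de Sitter data in its
closure, whose maximal globally hyperbolic developments $(M,g)$ have the
following properties.}
\begin{enumerate}
\item[(A)] {\it The scalars $\rho$ and $\Psi$ vanish nowhere, and
$(t,X):M\to{\mathbb R}\times S^{3}$ is a diffeomorphism. The function $t$ has
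timelike gradient and increases to the future, and its level sets are Cauchy
surfaces.}
\item[(B)] {\it The map $(I,J)$ embeds the whole region $\sinh t\geq2$ in
${\mathbb C}^{2}$, and $\rho$ has timelike gradient there. The same holds for
$\sinh t\leq-2$. But no continuous function of $I$ and $J$ increases strictly
along all future directed timelike curves of $M$.}
\item[(C)] {\it The three-metric, lapse and shift at fixed $(t,X)$ are invariants
which depend continuously on the data. They agree for two members of ${\cal U}$
if and only if the developments are isometric. The three-metric depends on $t$,
and the lapse is not a constant function on ${\cal U}$.}
\end{enumerate}
Since ${\cal U}$ is open, all local degrees of freedom of the field are present.
The proof rests on a linearized wave whose Weyl scalars are linear functions of
position on the sphere. We show that this wave is tangent to exact solutions,
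and we control those solutions for infinite time with Friedrich's theorems.
Large data and other topologies are treated in Section \ref{general}.

\section{Weyl Scalars and Conformal Infinity}

Write $\hat g=\Omega^{2}g$, and let
$d^{\mu}{}_{\nu\alpha\beta}=\Omega^{-1}C^{\mu}{}_{\nu\alpha\beta}$ be the
rescaled Weyl tensor. Let $\hat W,\hat I,\hat J,\hat\rho$ be formed from $d$ and
$\hat g$ as $W,I,J,\rho$ are formed from $C$ and $g$. In orthonormal frames
$W=\Omega^{3}\hat W$, so
\beq
I=\Omega^{6}\hat I,\qquad J=\Omega^{9}\hat J,\qquad \rho=\Omega^{3}\hat\rho .
\eeq
The Bianchi identity $\hat\nabla_{\mu}d^{\mu}{}_{\nu\alpha\beta}=0$ implies a
linear symmetric hyperbolic system for $\hat W$, with coefficients determined by
$\hat g$. De Sitter space is the region $\Omega>0$ of the cylinder
\beq
{\cal C}=[-2,2]\times S^{3},\qquad \hat g=-d\tau^{2}+h_{0},\qquad
\Omega=\cos\tau, \label{cyl}
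\eeq
where $h_{0}$ is the unit round metric. On this background the Bianchi identity
reads
\beq
\dv\hat W=0,\qquad \partial_{\tau}\hat W=-i\curl\hat W,\qquad
(\curl\hat W)_{ab}=\epsilon_{acd}\nabla_{c}\hat W_{db}. \label{bianchi}
\eeq
This fixes our sign convention for $B$. We abbreviate ``transverse and
trace-free'' to TT.

We use two results of Friedrich \cite{f1,f2}, which are reviewed in
\cite{f3,vk}.
\begin{enumerate}
\item[(F1)] Let $(\Sigma,h)$ be a closed oriented Riemannian three-manifold and
$E$ a real TT tensor on it. These asymptotic data determine a vacuum solution
with smooth future conformal boundary $\scri=(\Sigma,h)$, on which
$\hat W=E+iB[h]$. Here $B[h]$ is a fixed nonzero real multiple of the
Cotton-York tensor of $h$.
\item[(F2)] For Cauchy data in a neighborhood ${\cal N}$ of the de Sitter data
$(h_{0},0)$, posed at $\tau=0$, the conformal field equations have a solution
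$(\hat g,\Omega,d)$ on all of ${\cal C}$. It depends continuously on the data,
and it reduces to (\ref{cyl}) with $d=0$ for the de Sitter data. The region
$\Omega>0$ is the maximal globally hyperbolic development. The same statements
hold for asymptotic data near $(h_{0},0)$, posed at $\tau=\pi/2$.
\end{enumerate}

The constants 18 and 54 in (\ref{psi}) make $\Psi/\Omega$ regular at infinity,
as we now show. The trace of the field equations gives
\beq
\hat g(\hat\nabla\Omega,\hat\nabla\Omega)=-1+\Omega\kappa,\qquad
\kappa=\tfrac12\hat\Box\Omega+\tfrac1{12}\Omega\hat R .
\eeq
Inserting this in
$\Box F=\Omega^{4}\hat\nabla_{\mu}(\Omega^{-2}\hat\nabla^{\mu}F)$ with
$F=\Omega^{s}f$, we find
\bea
\left(\Box+s(s-3)\right)(\Omega^{s}f)&=&\Omega^{s+1}D_{s}f,\nonumber\\
D_{s}f&:=&\left(s(s-3)\kappa+s\hat\Box\Omega\right)f
+2(s-1)\,\hat g(\hat\nabla\Omega,\hat\nabla f)+\Omega\hat\Box f. \label{ds}
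\eea
The cases $s=6$ and $s=9$ give $\Psi=\Omega\hat\Psi$, where
\beq
\hat\Psi=\frac{1}{\hat\rho^{12}}\left(
\frac{|\hat I|^{4}\bar{\hat I}\,D_{6}\hat I}{70}
+\frac{|\hat J|^{2}\bar{\hat J}\,D_{9}\hat J}{160}\right). \label{psihat}
\eeq
This is smooth across $\Omega=0$ wherever $\hat\rho\neq0$. So are
\beq
\omega:=\Omega\hat\rho^{1/3},\qquad
Z=(Z_{1},Z_{2}):=(\hat I/\hat\rho^{2},\hat J/\hat\rho^{3}).
\eeq
The map $Z$ takes values in the smooth hypersurface
${\mathbb S}=\{|Z_{1}|^{6}+|Z_{2}|^{4}=1\}$. In the physical region
$\rho=\omega^{3}$ and $(I,J)=(\omega^{6}Z_{1},\omega^{9}Z_{2})$.

Note that $\hat\Psi$ and $Z$ do not change when $d$ is multiplied by a positive
constant, while $\omega$ changes by a constant factor. For this reason an
arbitrarily weak wave can define coordinates.

\section{A Wave with Linear Weyl Scalars}

We claim that (\ref{bianchi}) has a solution with
\beq
\hat I=e^{-7i\tau}u,\qquad \hat J=e^{-10i\tau}j(v), \label{model}
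\eeq
where $(u,v)$ now denotes the background position on $S^{3}$. To construct it we
use the oriented orthonormal frame $e_{a}$ defined by
\beq
m=e_{1}-ie_{2}=2(\bar v\partial_{u}-\bar u\partial_{v}),\qquad
\ell=e_{3}=i(u\partial_{u}+v\partial_{v}-\bar u\partial_{\bar u}
-\bar v\partial_{\bar v}).
\eeq
It satisfies $[e_{a},e_{b}]=-2\epsilon_{abc}e_{c}$, hence
$\nabla_{e_{a}}e_{b}=-\epsilon_{abc}e_{c}$. For a symmetric trace-free tensor $U$
it follows that
\beq
(\dv U)_{b}=e_{a}(U_{ab}),\qquad
(\curl U)_{ab}=\epsilon_{acd}\,e_{c}(U_{db})+3U_{ab}. \label{divcurl}
\eeq
Writing tensor products by juxtaposition, we set
\beq
w_{0}=-\frac i2(\ell m+m\ell),\qquad
w_{1}=\frac i2u\,(\ell\bar m+\bar m\ell)-\frac14\bar v\,\bar m\bar m,\qquad
w_{2}=-\frac{\sqrt5}{4}v\,\bar m\bar m. \label{modes}
\eeq

These tensors are TT, with curl eigenvalues $3,4,4$. Indeed, by (\ref{divcurl}) a
term $fAA'$ with $A,A'\in\{\ell,m,\bar m\}$ contributes $A(f)A'$ to the
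divergence and $(\nabla f\times A)A'$ to $\curl-3$. We have
\bea
&&\nabla u=iu\ell+\bar v\bar m,\qquad \nabla v=iv\ell-\bar u\bar m,\qquad
\nabla\bar v=-i\bar v\ell-um,\nonumber\\
&&m\cdot\bar m=2,\qquad \ell\times\bar m=-i\bar m,\qquad m\times\bar m=2i\ell .
\eea
The statement is then immediate for $w_{0}$. For $w_{2}$ it follows from
$\bar m(v)=0$ and $\nabla v\times\bar m=v\bar m$. For $w_{1}$ the divergence is
$-\frac12u\bar m+\frac12u\bar m=0$, and
\beq
(\curl-3)w_{1}=\frac i2(i\bar v\,\bar m\bar m+u\,\bar m\ell)
+\frac14(\bar v\bar m+2iu\ell)\bar m=w_{1}.
\eeq
Therefore
\beq
w(\tau)=e^{-3i\tau}w_{0}+e^{-4i\tau}(w_{1}+w_{2}) \label{wave}
\eeq
solves (\ref{bianchi}).

The wave has the form
$a(\ell m+m\ell)+b(\ell\bar m+\bar m\ell)+c\,\bar m\bar m$, which in spinor
language is the Weierstrass normal form of a binary quartic. Its matrix in the
basis $(\ell,m,\bar m)$ and its invariants are
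\beq
\left(\begin{array}{ccc}0&2b&2a\\ a&0&0\\ b&2c&0\end{array}\right),\qquad
\hat I=4ab,\qquad \hat J=8a^{2}c. \label{normal}
\eeq
Substitution of (\ref{modes}) and (\ref{wave}) gives (\ref{model}), and the claim
is proved.

Let $\phi=(1+\sqrt5)/2$, so that $j(v)=\phi\re v+i\phi^{-1}\im v$. The map
$(u,v)\mapsto(u,j)$ carries $S^{3}$ diffeomorphically onto the ellipsoid
\beq
|u|^{2}+\phi^{-2}(\re j)^{2}+\phi^{2}(\im j)^{2}=1. \label{ellipsoid}
\eeq
Every curve $r\mapsto(r^{2}z_{1},r^{3}z_{2})$, with $r>0$ and
$(z_{1},z_{2})\neq0$, crosses both this ellipsoid and ${\mathbb S}$ exactly once
and transversally. Hence (\ref{pos}) determines $X$ uniquely, and for each $\chi$
the correspondence between $X$ and $Z$ is a diffeomorphism. Likewise the map
$Z:S^{3}\to{\mathbb S}$ of our wave is a diffeomorphism at each $\tau$.

The wave also determines $\tau$. If $f=e^{-i\nu\tau}y$ with $-\Delta y=\sigma y$,
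then on the background (\ref{cyl}) we have $\kappa=\hat\Box\Omega=\cos\tau$, and
(\ref{ds}) becomes
\beq
D_{s}f=\left[\left(s(s-2)+\nu^{2}-\sigma\right)\cos\tau
-2i(s-1)\nu\sin\tau\right]f. \label{dsmode}
\eeq
Linear functions on $S^{3}$ have $\sigma=3$. Thus
$D_{6}\hat I=70e^{-i\tau}\hat I$ and $D_{9}\hat J=160e^{-i\tau}\hat J$, so that
\beq
\hat\Psi=e^{-i\tau},\qquad \chi=\tau,\qquad X=(u,v). \label{identity}
\eeq
For this wave the intrinsic coordinates are exactly the standard global
coordinates of de Sitter space.

\section{Symmetry Charges and Exact Solutions} \label{exact}

A linearized wave on de Sitter space need not be tangent to exact solutions. Ten
quadratic charges, one for each background symmetry, must vanish
\cite{moncrief,higuchi}. The amplitudes in (\ref{modes}) were chosen to meet this
requirement. We will prove that {\it there are vacuum solutions $g_{\epsilon}$
whose conformal fields satisfy}
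\beq
\hat g_{\epsilon}\to-d\tau^{2}+h_{0},\qquad \Omega_{\epsilon}\to\cos\tau,\qquad
\hat W_{\epsilon}/\epsilon\to w(\tau) \label{limit}
\eeq
{\it in $C^{\infty}({\cal C})$ as $\epsilon\to0^{+}$.} The argument adapts the
finite dimensional reduction of linearization stability theory \cite{amm} to data
on $\scri$.

We first define the charges. Let ${\cal B}$ be the linearization of $B[h]$ at
$h_{0}$. It annihilates pure traces and Lie derivatives of $h_{0}$, and these make
up the orthogonal complement of the TT tensors \cite{york}. For a TT perturbation
$k$ the scalar curvature has no first variation, and the variation of
${\rm Ric}-2h$ is $\frac12(-\Delta+2)k$. Since $\curl^{2}k=(-\Delta+3)k$, we get
\beq
{\cal B}k=\gamma\curl(\curl^{2}-1)k, \label{cotton}
\eeq
with a real constant $\gamma\neq0$. Thus ${\cal B}$ is symmetric, has TT values,
and is invertible on TT tensors.

Let $\mathfrak k$ be the ten-dimensional space of conformal Killing fields of
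$h_{0}$. For $Y\in\mathfrak k$ put
\beq
\delta_{Y}={\cal L}_{Y}-\tfrac23\dv Y,\qquad
\delta'_{Y}={\cal L}_{Y}+\tfrac13\dv Y,
\eeq
acting on covariant symmetric tensors. Integration by parts shows that
$-\delta'_{Y}$ is the adjoint of $\delta_{Y}$. The covariance of $B[h]$ under
diffeomorphisms, together with $B[\lambda^{2}h]=\lambda^{-1}B[h]$, gives
${\cal B}\delta_{Y}=\delta'_{Y}{\cal B}$. For TT tensors $U,U'$ we therefore have
\beq
\beta_{Y}(U,U'):=\int U\cdot\delta_{Y}{\cal B}^{-1}U'
=\int{\cal B}^{-1}U\cdot\delta'_{Y}U'=-\beta_{Y}(U',U). \label{beta}
\eeq
We extend $\beta$ complex linearly in all three arguments. The charges of a
complex TT tensor $U$ are
\beq
Q_{Y}(U)=\beta_{Y}(\re U,\im U)=\frac1{2i}\beta_{Y}(\bar U,U).
\eeq

All charges of $w_{*}:=w(\pi/2)$ vanish. To see this, decompose into weights
under the two rotations $u\to e^{i\theta_{1}}u$ and $v\to e^{i\theta_{2}}v$. The
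vector $\ell$ is invariant and $m$ has weight $(-1,-1)$. Hence
$w_{0},w_{1},w_{2}$ have weights
\beq
(-1,-1),\qquad(2,1),\qquad(2,3).
\eeq
The complexification of $\mathfrak k$ is spanned by the two generators of these
rotations, which have weight zero, and by fields of weights $(\pm1,\pm1)$,
$(\pm1,0)$ and $(0,\pm1)$. By rotational invariance,
$\beta_{Y}(\bar w_{a},w_{b})$ vanishes unless the weight of $Y$ is that of
$w_{a}$ minus that of $w_{b}$. For $a\neq b$ these differences are $\pm(3,2)$,
$\pm(3,4)$ and $\pm(0,2)$, none of which occurs in $\mathfrak k$. Only the
diagonal terms for the two rotations remain. The squared norms of the three modes
are $1$, $|u|^{2}+\frac14|v|^{2}$ and $\frac54|v|^{2}$, with averages $1$,
$\frac58$ and $\frac58$. By (\ref{cotton}) their ${\cal B}$ eigenvalues are
$24\gamma$, $60\gamma$ and $60\gamma$. The two remaining charges are thus
proportional to
\beq
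\frac1{24}(-1,-1)+\frac1{60}\cdot\frac58\,(2,1)+\frac1{60}\cdot\frac58\,(2,3)
=(0,0).
\eeq

Next, the differential of $Q$ at $w_{*}$ maps onto the dual of $\mathfrak k$.
Otherwise some real $Y\neq0$ would have $dQ_{Y}=0$ there. By (\ref{beta}) the
tensors $\delta'_{Y}\re w_{*}$ and $\delta'_{Y}\im w_{*}$ would be orthogonal to
all TT tensors. They are themselves TT, since they lie in the range of
${\cal B}$, so $\delta'_{Y}w_{*}=0$. Raising an index, we would find
$Y(\hat I)=-2(\dv Y)\hat I$ and $Y(\hat J)=-3(\dv Y)\hat J$, and hence $Y(Z)=0$.
But $Z$ is a diffeomorphism, so $Y=0$. We may therefore fix a ten-dimensional real
space ${\cal P}$ of complex TT tensors on which $dQ$ is an isomorphism.

We can now solve the constraint on $\scri$. For $p\in{\cal P}$ define real TT
tensors $E_{p}$ and $k_{p}$ by $w_{*}+p=E_{p}+i{\cal B}k_{p}$, and set
$h=h_{0}+\epsilon k_{p}$. Let $E^{\circ}$ and ${\mathbb L}V$ be the
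$h$-trace-free parts of $E_{p}$ and ${\cal L}_{V}h$. The tensor
$\tilde E=E^{\circ}+{\mathbb L}V$ is TT with respect to $h$ precisely when
\beq
\int\langle\tilde E,{\mathbb L}V'\rangle_{h}\,d\mu_{h}=0 \label{weak}
\eeq
for all vector fields $V'$.

Take first $V$ and $V'$ in the $L^{2}(h_{0})$ complement $\mathfrak k^{\perp}$. At
$\epsilon=0$ the operator acting on $V$ is the elliptic operator
${\mathbb L}^{*}{\mathbb L}$, an isomorphism from
$\mathfrak k^{\perp}\cap H^{s+2}$ to $\mathfrak k^{\perp}\cap H^{s}$ for every
$s\geq0$. It remains an isomorphism for small $(\epsilon,p)$. We obtain a unique
solution $V(\epsilon,p)$, which is smooth by elliptic regularity. In each $H^{s}$
it depends smoothly on the parameters near zero, and $V(0,p)=0$.

It remains to impose (\ref{weak}) for $V'=Y\in\mathfrak k$. Since
$\delta_{Y}h_{0}=0$ and $\tilde E$ is trace-free, the integral equals
$\epsilon G_{Y}$, where
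\beq
G_{Y}(\epsilon,p)=\int\langle\tilde E,\delta_{Y}k_{p}\rangle_{h}\,d\mu_{h},\qquad
G_{Y}(0,p)=Q_{Y}(w_{*}+p).
\eeq
We have shown that $G(0,0)=0$ and that $\partial G/\partial p$ is invertible
there. The implicit function theorem gives a curve $p(\epsilon)$ with $p(0)=0$ on
which $G=0$. Along it $(h,\epsilon\tilde E)$ are exact asymptotic data. They tend
to $(h_{0},0)$, and $\tilde E+iB[h]/\epsilon\to w_{*}$.

The first two limits in (\ref{limit}) now follow from (F1) and (F2). The field
$\hat W_{\epsilon}/\epsilon$ solves a linear symmetric hyperbolic system whose
coefficients and data converge, and this gives the third limit. The Cauchy data
induced at $\tau=0$ tend to the de Sitter data, so they lie in ${\cal N}$ for
small $\epsilon$. Their Weyl tensors satisfy $W_{\epsilon}/\epsilon\to w(0)$. The
same argument started at $\tau=0$ then shows that (\ref{limit}) also holds for the
conformal fields which (F2) assigns to these Cauchy data. We use these fields from
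now on.

\section{Gauge Fixing and Global Intrinsic Coordinates}

We now prove (A) and (B). To include infinity we define on ${\cal C}$
\beq
\chi=\arg\left(\Omega+i\im\,(1/\hat\Psi)\right)\in(-\pi,\pi), \label{chi}
\eeq
and we define $X$ by (\ref{pos}) with $\hat I,\hat J$ in place of $I,J$. Where
$\Omega>0$ these agree with (\ref{time}) and (\ref{pos}). Let
${\cal U}_{0}\subset{\cal N}$ consist of the data whose conformal fields satisfy
the following conditions.
\begin{enumerate}
\item[(i)] On ${\cal C}$ the functions $\hat\rho$ and $\hat\Psi$ do not vanish, and
$\Omega+i\im(1/\hat\Psi)$ avoids $(-\infty,0]$.
\item[(ii)] The map $(\chi,X):{\cal C}\to{\mathbb R}\times S^{3}$ is an orientation
preserving embedding, with $\pm\chi>\pi/2$ at $\tau=\pm2$.
\item[(iii)] The covector $d\chi$ is timelike, and $\chi$ increases to the future.
\item[(iv)] Where $\arctan2\leq|\chi|\leq\pi/2$, the covector $d\omega$ is timelike
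and the derivative $\partial\omega/\partial\chi$ at fixed $Z$ does not vanish.
\end{enumerate}
Since ${\cal C}$ is compact these conditions are open in $(\hat g,\Omega,d)$. By
(F2) the set ${\cal U}_{0}$ is open.

It also contains the data of $g_{\epsilon}$ for all small $\epsilon>0$. The
conditions are unaffected when $d$ is divided by $\epsilon$, so by (\ref{limit})
we need only check them for the wave (\ref{wave}) on the background (\ref{cyl}).
Conditions (i), (ii) and (iii) follow from (\ref{identity}). For (iv) we have
\beq
d\omega=\hat\rho^{1/3}\left(-\sin\tau\,d\tau
+\tfrac13\cos\tau\,d\log\hat\rho\right),\qquad
\hat\rho^{12}=|u|^{6}+|j|^{4}.
\eeq
In the region concerned $|\sin\tau|\geq2\cos\tau$. It therefore suffices that
$|\nabla\log\hat\rho|<6$ and $|\lambda|<6$, where $\lambda$ is the $\tau$
derivative of $\log\hat\rho$ at fixed $Z$. Since $\phi<2$ and one of
$|u|^{2},|v|^{2}$ is at least $\frac12$, we have $\hat\rho^{12}\geq\frac1{64}$.
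Hence
\beq
|\nabla\log\hat\rho|\leq\frac{6|u|^{5}+8|j|^{3}}{12\hat\rho^{12}}
\leq\frac1{2\hat\rho^{2}}+\frac2{3\hat\rho^{3}}<3 .
\eeq
At fixed $Z$ we have $u=\hat\rho^{2}e^{7i\tau}Z_{1}$ and
$j=\hat\rho^{3}e^{10i\tau}Z_{2}$. Differentiating (\ref{ellipsoid}) and using
$\phi^{2}-\phi^{-2}=\sqrt5$, we get
\beq
\lambda\left(4|u|^{2}+6|v|^{2}\right)+20\sqrt5\,\re v\,\im v=0 .
\eeq
So $|\lambda|\leq10\sqrt5/6<4$, and (iv) holds.

Let ${\cal U}$ be the set of all data whose development is isometric to that of a
member of ${\cal U}_{0}$. It is nonempty and gauge invariant, and it has the de
Sitter data in its closure. It is open by ordinary Cauchy stability, since two
Cauchy surfaces of one development lie in a compact slab.

Consider any member of ${\cal U}_{0}$. By (ii) the image of $(\chi,X)$ meets
$[-\pi/2,\pi/2]\times S^{3}$ in a nonempty set which is relatively open and
closed, so it contains that whole cylinder. By (\ref{chi}), $\Omega>0$ exactly
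where $|\chi|<\pi/2$. Thus $(t,X)$ maps $M$ diffeomorphically onto
${\mathbb R}\times S^{3}$. By (iii), $dt$ is timelike. An inextendible causal
curve cannot remain in a compact slab on which $dt$ is timelike, so it meets every
level set of $t$ exactly once. This proves (A).

For (B) we use $(\chi,Z)$ as coordinates. By (iv), in each of the regions
$\pm\sinh t\geq2$ the function $\omega$ has nonzero derivative along every line of
constant $Z$. Hence $(\omega,Z)$ is an embedding of each region, and so is
$(I,J)=(\omega^{6}Z_{1},\omega^{9}Z_{2})$. The gradient of $\rho=\omega^{3}$ is
timelike by (iv).

Now choose $\delta>0$ smaller than the minimum of $\omega$ on $\sinh t=\pm2$. Since
$\omega$ tends monotonically to zero at either end, along causal curves and along
lines of constant $Z$, each region contains a Cauchy surface $\omega=\delta$ which
is a graph over all of ${\mathbb S}$. The two surfaces have the same image under
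$(I,J)$. A continuous function of $I$ and $J$ therefore has the same minimum on
both. But a function which increases strictly along timelike curves has a strictly
larger minimum on the later surface. This completes the proof of (B). In
particular, derivatives of the curvature cannot be avoided in (\ref{time}), even if
the function is allowed to depend on the solution.

These solutions have no Killing fields, even locally, because four scalars are
everywhere independent. The Weyl tensor is algebraically special where
$16I^{3}=27J^{2}$, and on each time slice this locus is a trefoil knot. The Weyl
eigenvalues branch along the knot, while the coordinates remain regular.

\section{Time-Dependent Invariants and the Lapse}

On the constraint surface $t$ and $X$ are local functions of the three-metric
$q_{ab}$ and the extrinsic curvature $K_{ab}$. Indeed we may evaluate these scalars
in Gaussian normal coordinates and eliminate time derivatives with the field
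equations. Following \cite{sal,ps} we impose
\beq
x^{0}-t[q,K]\approx0,\qquad x^{a}-X^{a}[q,K]\approx0, \label{gf}
\eeq
where the index $a$ refers to any fixed atlas of $S^{3}$. The symmetry generator
with descriptors $\xi^{\mu}$ varies a scalar by its derivative along
$\xi^{0}n+\xi^{a}\partial_{a}$, with $n$ the unit normal. The brackets of
(\ref{gf}) with the secondary constraints are thus given by the Jacobian matrix of
$(t,X)$. By (A) this matrix is invertible at every event of every solution in
${\cal U}$. The lapse and shift are then determined without solving any
differential equation:
\beq
N=\left(-g^{\mu\nu}t_{,\mu}t_{,\nu}\right)^{-1/2},\qquad
N^{a}=N^{2}g^{\mu\nu}t_{,\mu}X^{a}_{,\nu}. \label{lapse}
\eeq

We now prove (C). Write $\Phi_{g}=(t,X)$, and let ${\sf g}=(\Phi_{g})_{*}g$ be the
metric in intrinsic coordinates. If $g'=\psi^{*}g$ for an isometry $\psi$, then
$\Phi_{g'}=\Phi_{g}\circ\psi$, and so ${\sf g}'={\sf g}$. Conversely, if
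${\sf g}'={\sf g}$ then $\Phi_{g}^{-1}\circ\Phi_{g'}$ is an isometry. Each orbit
therefore contains exactly one solution on ${\mathbb R}\times S^{3}$ which obeys
(\ref{gf}), and there are no Gribov copies. By uniqueness of the maximal
development, the invariants $q_{ab}(t,X)$ and $K_{ab}(t,X)$ at a single value of
$t$ already separate the orbits.

On compact sets ${\sf g}$ depends continuously on data in ${\cal U}_{0}$, by (F2)
and the continuity of inversion of embeddings. Cauchy stability extends this to
${\cal U}$. By (\ref{chi}) the ratio $\cos\chi/\Omega$ is smooth and positive, and
$\cos\chi=1/\cosh t$. Hence $q_{ab}/\cosh^{2}t$ tends to a Riemannian metric at each
end, and the invariants $q_{ab}(t,X)$ depend on time.

It remains to show that the lapse varies from one solution to another. Consider the
additional mode $w_{3}=-\frac12v^{3}\bar m\bar m$. By (\ref{divcurl}) it is TT with
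curl eigenvalue 6. Its weight $(2,5)$ differs from those of $w_{0},w_{1},w_{2}$ by
$(3,6)$, $(0,4)$ and $(0,2)$, so it lies in the kernel of $dQ$ at $w_{*}$. The
implicit function theorem supplies a correction in ${\cal P}$, and with it a family
of waves
\beq
w(\tau)+\eta\,e^{-6i\tau}w_{3}+O(\eta^{2})
\eeq
with vanishing charges. For small real $\eta$ the map $dQ$ is still onto and
conditions (i) to (iv) still hold. The argument of Section \ref{exact} then gives
solutions $g_{\epsilon,\eta}$ with data in ${\cal U}$. As $\epsilon\to0$ their lapse
tends to the lapse which this wave defines on de Sitter space.

We compute the latter to first order in $\eta$. By (\ref{normal}), $\delta\hat I=0$
and $\delta\hat J=e^{-12i\tau}v^{3}$. Equation (\ref{dsmode}) with $\nu=12$ and
$\sigma=15$ gives $D_{9}\,\delta\hat J=192e^{-i\tau}\delta\hat J$. On the line
$(u,v)=(0,1)$ we then find from (\ref{psihat}) and (\ref{time})
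\beq
\delta\hat\Psi=\frac{e^{-i\tau}}{5}\,\frac{\delta\hat J}{\hat J}
=\frac{e^{-3i\tau}}{5\phi},\qquad
\delta(\sinh t)=\frac{\tan\tau}{5\phi},\qquad
\delta t=\frac{\tanh t}{5\phi}.
\eeq
At $\eta=0$ the limiting metric is $-dt^{2}+\cosh^{2}t\;h_{0}$. Its lapse is
constant, so the displacement of the point with given $(t,X)$ does not contribute,
and (\ref{lapse}) gives $\delta N=-\partial_{t}\delta t$. Therefore, at $X=(0,1)$,
\beq
\lim_{\epsilon\to0}N=1-\frac{\eta}{5\phi\cosh^{2}t}+O(\eta^{2}). \label{nvar}
\eeq
The lapse is not constant on ${\cal U}$, and (C) is proved.

\section{Weyl Clocks and Spatial Topology} \label{general}

If we ask only for a clock at late times, no smallness is needed. {\it Let
$(\Sigma,h)$ be any closed oriented Riemannian three-manifold. For an open and
dense set of TT tensors $E$, the function
\beq
t_{W}=-\tfrac1{36}\log\left(|I|^{6}+|J|^{4}\right) \label{tw}
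\eeq
has timelike gradient and increases to infinity on the entire future of some
Cauchy surface in the solution given by (F1). Its late level sets are Cauchy
surfaces, and its lapse tends to one.}

Suppose first that $\hat\rho$ has no zero on $\scri$, which is an open condition.
Then $d\omega=\hat\rho^{1/3}d\Omega$ is timelike on $\scri$, and so the level sets
of $\omega$ foliate a collar of $\scri$ by Cauchy surfaces. Since
$t_{W}=-\log\omega$, we have
$g^{-1}(dt_{W},dt_{W})=\hat\rho^{-2/3}\hat g^{-1}(d\omega,d\omega)\to-1$. All the
stated properties follow. We must show that the condition is dense.

Now $\hat\rho=0$ exactly where $\hat W=E+iB[h]$ is nilpotent. A nonzero nilpotent
symmetric matrix annihilates a null vector, namely any nonzero vector in the image
of its last nonzero power. Choose an orthonormal frame in which this vector is
proportional to $m=e_{1}-ie_{2}$, and put $\ell=e_{3}$. The image of $\hat W$ is
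orthogonal to $m$ and its trace vanishes, so
\beq
\hat W=a(\ell m+m\ell)+b\,mm .
\eeq
It follows that $B(\ell,\ell)=0$. Moreover $B$ and $\ell$ determine the two terms
separately, so $E$ is a smooth function of $\ell$ and a linear function of $B$.

Let ${\cal E}$ be the eight-dimensional total space of the bundle of real
trace-free symmetric tensors on $\Sigma$. The values which $E$ must avoid thus lie
in the union of the zero section and a smooth image of the set
\beq
\{(x,\ell):B_{x}\neq0,\ B_{x}(\ell,\ell)=0\}
\eeq
in the five-dimensional unit tangent bundle. A nonzero quadratic form vanishes to
order at most two on the unit sphere, so this set is covered by countably many
hypersurfaces. The forbidden subset of ${\cal E}$ therefore has Hausdorff
dimension at most four.

The values of TT tensors span every fiber of ${\cal E}$. To see this, recall that
the TT projector $\Pi=1-{\mathbb L}({\mathbb L}^{*}{\mathbb L})^{-1}{\mathbb L}^{*}$,
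with the inverse taken on the complement of the kernel, is a pseudodifferential
operator of order zero on trace-free tensors. Its principal symbol at a covector
projects onto the tensors transverse to that covector. Let $A$ be trace-free,
supported near $x$ where $df\neq0$, and transverse to $df$ at $x$. Then
$e^{-i\nu f}\Pi(e^{i\nu f}A)$ tends to $A$ at $x$ as $\nu\to\infty$. The values at
$x$ of TT tensors form a closed subspace, so they include every trace-free tensor
which is transverse to some direction. Such tensors span the fiber.

By compactness finitely many TT tensors $E_{1},\dots,E_{n}$ span all fibers. The
map $(x,c)\mapsto E(x)+\sum c_{i}E_{i}(x)$ is then a submersion from
$\Sigma\times{\mathbb R}^{n}$ to ${\cal E}$. The preimage of the forbidden set has
dimension at most $4+(n+3-8)=n-1$, and its projection to ${\mathbb R}^{n}$ has
measure zero. Arbitrarily small $c$ therefore remove all zeros of $\hat\rho$, and
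the assertion is proved.

A full Weyl chart is much more restrictive. {\it Let $\Sigma$ be closed and
connected. If $(I,J)$ is injective on a future end $(s_{0},\infty)\times\Sigma$ and
tends to zero uniformly there, then $\Sigma$ is the three-sphere.} No field
equation is needed for this.

By invariance of domain $F=(I,J)$ is a homeomorphism onto an open set. It omits
zero, for otherwise a compact neighborhood of the preimage of zero would cover a
ball which arbitrarily late events also enter. Fix $s_{1}>s_{0}$ and a punctured
ball ${\cal D}$ about zero which misses $F(\{s_{1}\}\times\Sigma)$. The image of
$(s_{1},\infty)\times\Sigma$ meets ${\cal D}$ in a nonempty open set, which by
uniform decay is also closed in ${\cal D}$. So the image contains ${\cal D}$. For
large $s_{2}$ the set $F(\{s_{2}\}\times\Sigma)$ lies in ${\cal D}$. The inclusion
of $\{s_{2}\}\times\Sigma$ in $(s_{1},\infty)\times\Sigma$, which is a homotopy
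equivalence, then factors through the simply connected set ${\cal D}$. Hence
$\Sigma$ is simply connected, and it is $S^{3}$ by Perelman's theorem \cite{mt}.

\section{Implications for Quantum Gravity}

Our results are classical, and we have not constructed a quantization. They do
supply, on ${\cal U}$, the classical ingredients of the program outlined in
\cite{sal}. There is one time function, one representative of each orbit, and a
bracket matrix of gauge conditions and constraints which is algebraic and nowhere
singular. By (\ref{nvar}) the lapse is a nontrivial observable. This is the
gravitational counterpart of the momentum dependence of the free particle lapse,
from which the fluctuation of proper time was derived in \cite{sal}.

Recent constructions of observables in de Sitter space introduce an observer with a
clock or a reference state \cite{clpw,kmyz}. The wave (\ref{wave}) shows that
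classically three gravitational modes suffice to provide both clock and rods while
satisfying the ten charge constraints. Equation (\ref{nvar}) also shows that the
lapse has no single limit at de Sitter space, since the limit depends on the
direction of approach. A perturbative treatment of these observables would
therefore have to expand about a nonzero wave.

\section{Conclusions}

We have shown that on an open set of closed vacuum universes the Bergmann-Komar
construction needs neither patches nor matter. The explicit local scalars
(\ref{time}) and (\ref{pos}) cover the whole spacetime, and they produce a complete
set of time-dependent invariants which includes the lapse and shift. The
undifferentiated Weyl scalars cover the whole future of a Cauchy surface. They
cannot cover the full history of these solutions, and they cannot cover a future end
on which they decay for any other closed topology. The monotonic function sought in
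\cite{sal} is given at late times by (\ref{tw}), for generic asymptotic data of any
size on any closed orientable three-manifold. Our existence proofs use the positive
cosmological constant, and we do not claim that ${\cal U}$ is dense. Whether a
global chart of local scalars exists on an open set of closed solutions with
vanishing cosmological constant is not decided here.

\end{document}
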